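\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\A}{{\cal A}}
\newcommand{\B}{{\cal B}}
\newcommand{\St}{{\cal S}}
\newcommand{\proof}{\noindent{\em Proof: }}
\newcommand{\m}{\medskip}
\newcommand{\qed}{\hspace{\fill}$\square$}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newenvironment{example}{\noindent\refstepcounter{equation}{\bf Example \theequation} }{}

\title{Dissections of Cubes into Few Cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\begin{abstract}
Let $c(n)$ be the least integer such that the $n$-dimensional cube can be cut
into $k$ cubes for every $k\geq c(n)$. We show that $c(n)$ has no exponential
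upper bound, and give a necessary and sufficient condition for it to have one
on a given set of dimensions. In particular $c(n)^{1/n}\to\infty$ as $n+1$
runs through the primes; the previous lower bound was $2^{n+1}-1$. These
results follow from a refinement of Dehn's rationality theorem: if the unit
$n$-cube is cut into at most $K^n$ cubes, the primes in the side lengths are
bounded in terms of $K$ once $n$ is large. The proof is based on Keating's
translation of shape tilings into identities between polynomials with
non-integer exponents.
\end{abstract}

\section{Introduction} \label{intro}

In \cite{dehn} Dehn showed that when the unit square is cut into finitely many
squares, every piece has rational side. By taking plane sections one gets the
same conclusion for cubes of any dimension $n\geq2$. Hadwiger asked how many
pieces such a dissection can have. Let $c(n)$ be the least integer such that
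the $n$-cube can be cut into $k$ cubes for every $k\geq c(n)$; for instance
$c(2)=6$. Hadwiger showed that $c(n)\geq2^n+2^{n-1}$, and Burgess and Erd\H os
showed that $c(n)=O(n^{n+1})$. In \cite{erdos} Erd\H os conjectured that
$c(n)>n^n$ when $n+1$ is prime, and the problem of estimating $c(n)$ is number
769 in \cite{bloom}. The upper bound was improved by Hudelson \cite{hud} and by
Connor and Marmorino \cite{cm}. The best lower bound we know of is
$c(n)\geq2^{n+1}-1$ for $n\geq3$, also from \cite{cm}. It leaves a basic
question open: Is there a constant $C$ such that $c(n)\leq C^n$ for all $n$?

By a {\em cube} we mean a product
$[a_1,a_1+s)\times\cdots\times[a_n,a_n+s)$, and we call $s>0$ its {\em side}.
A {\em dissection} is a partition of $[0,1)^n$ into finitely many cubes, with
$n\geq2$. The sides are rational, and so are the $a_i$, since they are sums of
sides. We say that a prime {\em occurs} in a dissection if it divides the
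numerator or the denominator of some side, written in lowest terms. Let $h(n)$
be the least integer $h\geq2$ such that
\[\gcd(2^n-1,\,3^n-1,\,\dots,\,h^n-1)=1.\]
A prime which divides all of $2^n-1,\dots,h^n-1$ exceeds $h$, and $x^n-1$ has
$h$ distinct roots modulo this prime. Therefore $h(n)\leq n+1$. By Fermat's
theorem equality holds when $n+1$ is prime.

We prove two results. First, if $n$ is large compared to $K$, every prime
occurring in a dissection into at most $K^n$ cubes is at most $(3K^8)!$
(Theorem~\ref{primes}). Second, $c(n)^{1/n}$ is bounded on a set of dimensions
if and only if $h(n)$ is bounded on that set (Corollary~\ref{iff}). So the
question above has a negative answer, and $c(n)^{1/n}\to\infty$ in the
dimensions singled out by Erd\H os. We do not prove his conjecture
$c(n)>n^n$: our lower bound for $c(n)^{1/n}$ is only a power of a five times
iterated logarithm.

The method comes from Keating \cite{keating}, who extended the algebraic theory
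of Barnes \cite{barnes} by attaching to every rectangle a polynomial with real
exponents. A tiling by rescaled copies of one shape becomes a relation among
the rescalings of one polynomial. Keating studies the ideal which they generate
by means of a Vandermonde determinant, and then prime by prime. He asks whether
a relation exists, while we ask how many terms it must have. As in
\cite{barnes}, we get rid of a family of cubes by spending one coordinate on
it. The primes are too numerous to be treated singly, so the large ones are
handled together by a version of Dehn's additive functions. Kenyon \cite{kenyon}
and Walters \cite{walters} have studied the number of cubes needed to fill a
box in a fixed dimension. The use of determinants to bound side lengths, which
we need in Section~\ref{occur}, is familiar from \cite{kenyon}.

\section{Polynomials and dissections} \label{polynomials}

Let $\St$ be the real vector space spanned by the indicator functions of the
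intervals $[a,b)$ with $a,b\in\Q$. Following \cite{keating} we identify the
indicator function of $[a,b)$ with $X^b-X^a$. This identifies $\St$ with the
ideal of the group ring $\R[X^{\Q}]$ consisting of the polynomials
$g=\sum c_xX^x$ with $\sum c_x=0$. The coefficient $c_x$ is the amount by which
the step function $g$ drops at $x$, and $\int g=\sum c_xx$.

For a subgroup $G\subset\Q$ let $I_G\subset\St$ be the ideal generated by the
polynomials $X^s-1$ with $s\in G$. It is spanned by the intervals whose length
is in $G$.

\begin{lemma} \label{coset}
We have $g\in I_G$ if and only if the coefficients of $g$ add up to $0$ on each
coset of $G$. If $g\in I_G$ is integer valued then $\int g\in G$.
\end{lemma}

\proof The first statement says that $I_G$ is the kernel of the map from
$\R[X^{\Q}]$ to the group ring of $\Q/G$. For the second, choose a
representative $\bar x$ for the coset of each $x$. Then
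$\int g=\sum c_x(x-\bar x)$, and the $c_x$ are integers.~\qed \m

Let $v_q$ be the $q$-adic valuation. For $e\in\Z$ write $I(q,e)$ for the ideal
$I_G$ with $G=\{x\in\Q:v_q(x)\geq e\}$. If $g\neq0$, its exponents lie in one
coset of this group when $e$ is very negative, and in distinct cosets when $e$
is large. So there is a largest $e$ with $g\in I(q,e)$; we denote it by
$\ell_q(g)$.

Step functions of $t$ variables are elements of $\St^{\otimes t}$. A
{\em product functional} is a linear form
$\Phi=\phi_1\otimes\cdots\otimes\phi_t$, where each $\phi_i$ is a linear form
on $\St$.

\begin{lemma} \label{tensor}
For $1\leq i\leq t$ let $\Psi_i$ be a set of linear forms on $\St$, with common
kernel $W_i$. Then $f\in\St^{\otimes t}$ lies in $W_1\otimes\cdots\otimes W_t$
if and only if $\Phi(f)=0$ for every product functional $\Phi$ which has
$\phi_i\in\Psi_i$ for at least one $i$.
\end{lemma}

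\proof Let $U_i$ be the span of the vectors obtained from $f$ by applying linear
forms to all factors except the $i$th. Then $f\in U_1\otimes\cdots\otimes U_t$,
and both conditions say that $U_i\subset W_i$ for all $i$.~\qed \m

We will use without comment the consequence
$(\bigotimes W_i)\cap(\bigotimes W_i')=\bigotimes(W_i\cap W_i')$.

A {\em family} $\A$ of dimension $m$ is a finite list of cubes $Q_j$ in $\R^m$
with rational corners, repetitions allowed, together with nonzero real weights
$w_j$. If $Q_j$ has side $s_j$ and lowest corner $(a_{1j},\dots,a_{mj})$, we set
\[f_{\A}\;=\;\sum_jw_j\prod_{i=1}^mX_i^{a_{ij}}(X_i^{s_j}-1)
\;\in\;\St^{\otimes m}.\]
The {\em volume} of $\A$ is $V(\A)=\int f_{\A}=\sum w_js_j^m$. We call $\A$ a
{\em relation} if $f_{\A}=0$. Every dissection gives a relation, in which the
pieces have weight $1$ and the unit cube has weight $-1$.

Let $t<m$. The {\em marginal} $f_{\A}^{(t)}\in\St^{\otimes t}$ is obtained from
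$f_{\A}$ by integrating over all but the first $t$ coordinates. Given
$\Phi=\phi_1\otimes\cdots\otimes\phi_t$, the {\em contraction} of $\A$ by $\Phi$
is the family of dimension $m-t$ defined as follows. Multiply $w_j$ by
$\prod_{i\leq t}\phi_i(X^{a_{ij}+s_j}-X^{a_{ij}})$, project $Q_j$ to the
remaining coordinates, and discard the cubes whose weight has become $0$. The
surviving cubes keep their sides. A contraction of a relation is a relation, and
\begin{equation} \label{vol}
\mbox{the contraction of $\A$ by $\Phi$ has volume }\Phi(f_{\A}^{(t)}).
\end{equation}

\begin{example} \label{three}
If $\phi_i$ is evaluation of a step function at $x$, the only cubes which
survive are those whose $i$th interval contains $x$. If $\phi_i$ is the
coefficient of $X^x$, the only survivors are those whose $i$th interval has $x$
as an endpoint. If $\phi_i$ vanishes on $I(q,e)$, every survivor has
$v_q(s_j)<e$.
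\end{example} \m

Now fix a nonempty finite set $\Pi$ of primes, and let $R=\Z[1/q:q\in\Pi]$. A
{\em $\Pi$-unit} is a product of integer powers of primes in $\Pi$. Every
positive rational $s$ factors uniquely as $s=[s]\,u(s)$, where $[s]$ is a
$\Pi$-unit and $v_q(u(s))=0$ for all $q\in\Pi$. We call $u(s)$ the {\em class}
of a cube of side $s$, and let $\A_u$ consist of the cubes of $\A$ of class $u$.
A class $u$ is {\em live} if $V(\A_u)\neq0$, and a family is {\em live} if it
has a live class. For positive rationals, ``$a$ divides $b$'' will mean
$b/a\in\Z$.

The next lemma says that a family which cannot be shrunk by contraction has
simple marginals. Call $E\subset\St$ an {\em $(N,M)$-space} if it is spanned by
at most $N$ disjoint intervals of total length at most $M$. Fix an integer
$L\geq2$. A live family of $k$ cubes is {\em $t$-tight} if all its live
contractions along the first $t$ coordinates have more than $k/L^t$ cubes.

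\begin{lemma} \label{tight}
Let $\B$ be a $t$-tight family whose sides are at most $Y$. Then there are
$(2L^t,L^tY)$-spaces $E_1,\dots,E_t$ such that
$f_{\B_u}^{(t)}\in E_1\otimes\cdots\otimes E_t$ for every class $u$.
\end{lemma}

\proof Let $\B$ have $k$ cubes, and consider their $i$th intervals. Let $A_i$ be
the set of points which are endpoints of more than $k/L^t$ of these intervals,
and let $U_i$ be the set of points which lie in more than $k/L^t$ of them. Then
$A_i$ has at most $2L^t$ elements and $U_i$ has measure at most $L^tY$.

Let $\Psi_i$ consist of the coefficient forms at points outside $A_i$ and the
evaluations at points outside $U_i$. Its common kernel $E_i$ is spanned by those
intervals between consecutive points of $A_i$ which are contained in $U_i$, so
it is a $(2L^t,L^tY)$-space. If $\phi_i\in\Psi_i$ for some $i$, the contraction
of $\B$ by $\Phi$ has at most $k/L^t$ cubes, and hence is not live. By
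(\ref{vol}) we get $\Phi(f_{\B_u}^{(t)})=0$ for all $u$, and
Lemma~\ref{tensor} applies.~\qed \m

We will use Cramer's rule in the following form. A homogeneous linear system in
at most $d$ unknowns, whose coefficients are integers of absolute value at most
$C\geq1$, has a basis of integer solutions with entries of absolute value at
most $d!\,C^d$. For a class $u$ and a $\Pi$-unit $\sigma$ set
\[W(u,\sigma)\;=\;I_{uR}\cap\bigcap_{q\in\Pi}I(q,v_q(\sigma)).\]

\begin{lemma} \label{basis}
Let $E$ be an $(N,M)$-space. Then $E\cap W(u,\sigma)$ has a basis of integer
valued functions $g$ with $|g|\leq N!$ and $\int g\in u\sigma\Z$. In particular,
if some element of $E\cap W(u,\sigma)$ has nonzero integral then
$u\sigma\leq N!\,M$.
\end{lemma}

\proof By Lemma~\ref{coset}, membership in $W(u,\sigma)$ is a system of linear
equations with coefficients $0,\pm1$ in the values of $g$ on the intervals
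spanning $E$. Cramer's rule gives a basis with integer values bounded by $N!$.
By Lemma~\ref{coset} again, the integral of a basis element lies in $uR$ and has
$q$-adic valuation at least $v_q(\sigma)$ for each $q\in\Pi$. So it lies in
$u\sigma\Z$. Its absolute value is at most $N!\,M$.~\qed

\section{Simplifying a relation} \label{simplify}

From now on $K\geq2$ is an integer, and we set
\[L=K^8,\qquad H_t=(3L^t)!\,.\]
Note that $(2L^t)!\cdot2K^2L^t\leq H_t$. The goal of this section is the
following result. Its point is that the bounds in the conclusion do not depend
on $\Pi$; only the threshold for $n$ does.

\begin{prop} \label{reduce}
Let $r\geq1$, let $\Pi$ be a nonempty finite set of primes, and let $n$ be
sufficiently large in terms of $K$, $r$ and $|\Pi|$. Suppose that a prime
outside $\Pi$ occurs in a dissection of the $n$-cube into at most $K^n$ cubes.
Then the relation of this dissection has a contraction $\A$ of dimension greater
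than $r$ with the following properties, for a suitable $\Pi$-unit $\sigma$.
\begin{enumerate}
\item There are at least two live classes, and $u/u'\leq H_1$ for any live
classes $u,u'$.
\item For $t=1$ and for $t=r$ there are spaces $E_1,\dots,E_t$, each spanned by
at most $2L^t$ disjoint intervals, such that every class $u$ of $\A$ satisfies
\[f_{\A_u}^{(t)}\;\in\;\bigotimes_{i=1}^t\,(E_i\cap W(u,\sigma)).\]
Each $E_i\cap W(u,\sigma)$ has a basis of integer valued functions $g$ with
$|g|\leq H_t$ and $\int g=b(g)\,u\sigma$, where $b(g)\in\Z$ and $|b(g)|\leq H_t$.
\end{enumerate}
\end{prop}

\proof Define
\[t_0=2^{|\Pi|-1},\quad B=H_{t_0},\quad\theta=\lceil\log_2B\rceil,\quad
\Lambda=\lceil\log_2(BK^{2\theta+2})\rceil,\]
and assume that
\begin{equation} \label{large}
n\;\geq\;4(t_0+r\Lambda+r+2).
\end{equation}
Call a cube {\em rough} if its class is not $1$. By hypothesis there are rough
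pieces. Choose one, $Q_0$, for which $u(s)s^{\theta}=s^{\theta+1}/[s]$ is as
large as possible, and let $s_0$ and $u_0$ be its side and class. Then the side
of any rough piece satisfies
\begin{equation} \label{extremal}
[s]/[s_0]\;\geq\;(s/s_0)^{\theta+1}.
\end{equation}
In particular, all pieces of class $u_0$ have side at most $s_0$.

We begin by removing the tiny cubes. Pick a point of $Q_0$ uniformly at random,
and contract along the first $\lceil n/2\rceil$ coordinates by evaluating at its
coordinates. The cube $Q_0$ survives. A piece of side less than $s_0/K^2$
survives with probability less than $K^{-n}$, so for some choice of the point no
such piece survives. We obtain a relation $\A$ of dimension $\lfloor n/2\rfloor$
in which
\begin{equation} \label{floor}
\mbox{every side is at least }s_0/K^2.
\end{equation}
The class $u_0$ is live, since all its weights are $1$. We will replace $\A$ by
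further contractions, all of which inherit (\ref{floor}).

As long as $\A_{u_0}$ is not $t_0$-tight, contract $\A$ along $t_0$ coordinates
so that $u_0$ stays live and the number of cubes of class $u_0$ is divided by at
least $L^{t_0}$. This number starts at no more than $K^n=L^{n/8}$ and remains
positive. So the process stops after using at most $n/8$ coordinates. By
Lemma~\ref{tight} there are then $(2L^{t_0},L^{t_0}s_0)$-spaces $E_i$ with
\[f_{\A_{u_0}}^{(t_0)}\;\in\;\bigotimes_{i=1}^{t_0}\,(E_i\cap I_{u_0R}).\]
A nonzero $g\in E_i\cap I_{u_0R}$ lies in $W(u_0,\sigma_g)$, where
$\sigma_g=\prod_{q\in\Pi}q^{\ell_q(g)}$. If $\int g\neq0$, Lemma~\ref{basis}
gives $u_0\sigma_g\leq Bs_0$, that is,
\begin{equation} \label{level}
\prod_{q\in\Pi}q^{\ell_q(g)}\;\leq\;B[s_0].
\end{equation}

We wish to pass from this bound on functions of one variable to a bound on the
sides of the cubes. Say that a product functional has {\em $\Pi$-ceiling}
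$\sigma=\prod_{q\in\Pi}q^{e_q}$ if for every $q\in\Pi$ one of its factors
vanishes on $I(q,e_q+1)$. By Example~\ref{three}, after contracting by such a
functional $[s]$ divides $\sigma$ for every side $s$. The following lemma is an
elementary relative of the theorem of Faltings and W\"ustholz \cite{fw} on
tensor products of spaces with several filtrations.

\begin{lemma} \label{ceiling}
Let $\Sigma$ be a nonempty finite set of primes, let $t=2^{|\Sigma|-1}$, and let
$F_1,\dots,F_t$ be finite dimensional subspaces of $\St$. Assume that
$\prod_{q\in\Sigma}q^{\ell_q(g)}\leq C$ whenever $g\in F_i$ and $\int g\neq0$.
Then for every $f\in F_1\otimes\cdots\otimes F_t$ with $\int f\neq0$ there is a
product functional $\Phi$ with $\Phi(f)\neq0$ which has a $\Sigma$-ceiling
$\sigma\leq C$.
\end{lemma}

\proof If $\Sigma=\{q\}$, take a linear form which vanishes on
$I(q,\ell_q(f)+1)$ but not on $f$. Otherwise fix $q\in\Sigma$, put
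$\Sigma'=\Sigma\setminus\{q\}$, and assume the lemma for $\Sigma'$. Let $T$ be
the tensor product of the first $t/2$ spaces $F_i$. It has two decreasing chains
of subspaces. For $e\in\Z$ let
\[T_e=\bigotimes_{i\leq t/2}\,(F_i\cap I(q,e)),\]
and for $y>0$ let $T^y\subset T$ be the common kernel of the product functionals
which have a $\Sigma'$-ceiling at most $y$. Any two chains in a finite
dimensional space have a common adapted basis. So we may choose a basis of $T$
such that every $T_e$ and every $T^y$ is spanned by part of it. Define $U$,
$U_e$, $U^y$ and a basis of $U$ in the same way, using the last $t/2$ spaces.

Expand $f\in T\otimes U$ in these bases. Since $\int f\neq0$, some product
$w\otimes w'$ of basis vectors with $\int w\neq0$ and $\int w'\neq0$ has nonzero
coefficient. Let $e$ and $e'$ be the largest integers with $w\in T_e$ and
$w'\in U_{e'}$. By symmetry we may assume $e'\leq e$, so that
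$w'\notin U_{e+1}$. The spaces $F_i\cap I(q,e)$ satisfy the hypothesis of the
lemma for $\Sigma'$, with the constant $y=C/q^e$. Hence $w\notin T^y$. It
follows that $f$ has nonzero image in
\[(T/T^y)\otimes(U/U_{e+1}).\]
The dual of $T/T^y$ is spanned by product functionals with a $\Sigma'$-ceiling
at most $y$. By Lemma~\ref{tensor}, the dual of $U/U_{e+1}$ is spanned by
product functionals with a factor vanishing on $I(q,e+1)$. So the tensor product
of one functional of each kind is nonzero on $f$. It has a $\Sigma$-ceiling at
most $yq^e=C$.~\qed \m

We return to the proof of the proposition. By (\ref{level}),
Lemma~\ref{ceiling} and (\ref{vol}), we can contract $\A$ along $t_0$ more
coordinates so that $u_0$ remains live and
\begin{equation} \label{under}
[s]\mbox{ divides }\sigma\mbox{ for every side }s,
\end{equation}
where $\sigma\leq B[s_0]$ is a $\Pi$-unit. Let $\B$ be the family of rough cubes
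in $\A$; it is live. Since $B\leq2^{\theta}$, it follows from (\ref{extremal}),
(\ref{floor}) and (\ref{under}) that the sides of $\B$ satisfy
\begin{equation} \label{range}
s\leq2s_0,\qquad[s]\geq K^{-2\theta-2}[s_0].
\end{equation}

Now consider contractions of $\A$ along the first $t$ coordinates, with $t=1$ or
$t=r$, after which $\B$ is still live. We perform such a contraction whenever
one of the following kinds is available.
\begin{itemize}
\item[(i)] It divides the number of cubes in $\B$ by at least $L^t$.
\item[(ii)] One of its linear forms vanishes on $I(q,v_q(\sigma))$ for some
$q\in\Pi$. In this case we also replace $\sigma$ by $\sigma/q$.
\end{itemize}
Both kinds preserve (\ref{under}) and (\ref{range}), and neither increases the
number of cubes. As before, steps of the first kind use at most $n/8$
coordinates in all. Since $\B$ is never empty, (\ref{under}) and (\ref{range})
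show that $\sigma\geq K^{-2\theta-2}[s_0]$ throughout. So there are at most
$\Lambda$ steps of the second kind. By (\ref{large}) the dimension is always at
least
\[\lfloor n/2\rfloor-n/4-t_0-r\Lambda\;>\;r,\]
and the process ends at a relation $\A$ for which no step is available.

Let $t=1$ or $t=r$. As (i) is unavailable, $\B$ is $t$-tight. So there are
$(2L^t,2L^ts_0)$-spaces $E_i$ with $f_{\A_u}^{(t)}\in\bigotimes E_i$ for all
$u\neq1$. As (ii) is unavailable, (\ref{vol}) and Lemma~\ref{tensor} show that
$f_{\A_u}^{(t)}\in I(q,v_q(\sigma))^{\otimes t}$ for all $u\neq1$ and $q\in\Pi$.
Both statements hold for $u=1$ as well, because $\sum_uf_{\A_u}^{(t)}=0$.
Finally $f_{\A_u}^{(t)}\in I_{uR}^{\otimes t}$, since the sides of $\A_u$ lie in
$uR$. Thus
\[f_{\A_u}^{(t)}\in\bigotimes_{i=1}^t\,(E_i\cap W(u,\sigma)).\]
By (\ref{floor}) and (\ref{under}), every class of $\A$ satisfies
$u\sigma\geq s_0/K^2$. Hence the basis given by Lemma~\ref{basis} has
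$|g|\leq(2L^t)!$ and $|b(g)|\leq(2L^t)!\cdot2K^2L^t\leq H_t$. This proves
property 2.

The volumes $V(\A_u)$ add up to $0$ and are not all $0$, so at least two classes
are live. If $u$ is live then Lemma~\ref{basis}, with $t=1$, gives
$u\sigma\leq(2L)!\cdot2Ls_0$. Together with $u'\sigma\geq s_0/K^2$ this proves
property 1.~\qed

\section{The primes in a dissection} \label{occur}

Write $\exp_j$ and $\log^{(j)}$ for the $j$-fold iterates of $\exp$ and $\log$.

\begin{theorem} \label{primes}
For every integer $K\geq2$ there is $n_0(K)$ such that if $n\geq n_0(K)$, every
prime which occurs in a dissection of the $n$-cube into at most $K^n$ cubes is
at most $(3K^8)!$. One may take $n_0(K)=\exp_5(K^{O(1)})$.
\end{theorem}

\proof We first obtain a much larger bound $P$, and then improve it. Set
\[r=(2H_1+1)^{2L}H_1,\qquad H=H_r,\qquad d=2rL^r,\qquad
P=(d+1)!\,(2H^2)^{d+1}.\]
These numbers depend only on $K$. Let $\Pi$ be the set of primes up to $P$, and
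let $n_0(K)$ be the right side of (\ref{large}) for this $r$ and $\Pi$. Take a
dissection as in the theorem, and suppose that a prime greater than $P$ occurs
in it. Let $\A$ and $\sigma$ be given by Proposition~\ref{reduce}.

\begin{lemma} \label{few}
There are at most $r$ live classes.
\end{lemma}

\proof Use property 2 with $t=1$. If $u$ is live, the marginal $f_{\A_u}^{(1)}$
has nonzero integral, so some basis element $g$ of $E_1\cap W(u,\sigma)$ has
$b(g)\neq0$. Changing its sign if necessary, we get
$u=(\int g)/(b\sigma)$ with $1\leq b\leq H_1$. There are at most
$(2H_1+1)^{2L}$ possibilities for $g$.~\qed \m

From here on $E_1,\dots,E_r$ are the spaces given by property 2 with $t=r$.
Dehn's argument replaces length by another additive function. We cannot do this
on all of $\Q$, but the next lemma shows that we can do it on the few intervals
which span the $E_i$.

\begin{lemma} \label{fake}
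There are linear forms $\phi_i$ on $E_i$, and real numbers $\lambda_u$ which are
distinct for distinct live classes, such that
\[\phi_i(g)=\lambda_u\int g\]
for every class $u$ of $\A$, every $1\leq i\leq r$, and every
$g\in E_i\cap W(u,\sigma)$.
\end{lemma}

\proof Introduce an unknown $z_{i,I}$ for each $i$ and each interval $I$ in the
spanning set of $E_i$. There are at most $d$ unknowns. For $g\in E_i$ put
$\langle g,z\rangle=\sum_Ig(I)z_{i,I}$, where $g(I)$ is the value of $g$ on $I$.
Let $\Gamma_u$ be the disjoint union over $i$ of the bases of
$E_i\cap W(u,\sigma)$ given by property 2.

If $b(g)=0$ for all $g\in\Gamma_u$, impose the equations $\langle g,z\rangle=0$
for $g\in\Gamma_u$, and set $\lambda_u(z)=0$. Such a class is not live. For any
other class choose $g_u\in\Gamma_u$ with $b(g_u)\neq0$, impose the equations
\[b(g_u)\langle g,z\rangle=b(g)\langle g_u,z\rangle\qquad(g\in\Gamma_u),\]
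and set
\[\lambda_u(z)=\frac{\langle g_u,z\rangle}{b(g_u)\,u\sigma}.\]
Let $Z$ be the space of real solutions of all these equations. For $z\in Z$ we
have $\langle g,z\rangle=\lambda_u(z)\int g$ on each $E_i\cap W(u,\sigma)$. So
it is enough to show that distinct live classes give distinct linear forms
$\lambda_u$ on $Z$, for then a generic $z\in Z$ does what is required.

The true lengths of the intervals form a point of $Z$, at which $\lambda_u=1$
for every live $u$. The equations have integer coefficients of absolute value at
most $2H^2$, so $Z$ has a basis of integer vectors with entries bounded by
$d!\,(2H^2)^d$. Suppose $u$ and $u'$ are live and $\lambda_u=\lambda_{u'}$ on
$Z$. Some basis vector $z$ has $\lambda_u(z)\neq0$, and then
\[\frac{u}{u'}\;=\;
\frac{b(g_{u'})\,\langle g_u,z\rangle}{b(g_u)\,\langle g_{u'},z\rangle}.\]
The numerator and denominator are nonzero integers of absolute value at most
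$dH^2\cdot d!\,(2H^2)^d\leq P$.Thus $u/u'$ is a $\Pi$-unit, and therefore $u=u'$.~\qed \m

Let $0\leq l\leq r$. Apply $\phi_1,\dots,\phi_l$ in the first $l$ coordinates of
the identity $\sum_uf_{\A_u}^{(r)}=0$, and integrate over the others. By
Lemma~\ref{fake} the result is
\[\sum_{u\;{\rm live}}\lambda_u^{\,l}\,V(\A_u)\;=\;0.\]
By Lemma~\ref{few} the sum has at most $r$ terms, and the $\lambda_u$ in it are
distinct. The nonvanishing of the Vandermonde determinant now forces every
$V(\A_u)$ to be $0$, which contradicts property 1. We conclude that all primes
occurring in the dissection are at most $P$.

Now let $p$ be any prime which occurs. Apply Proposition~\ref{reduce} again,
with $\Pi\setminus\{p\}$ in place of $\Pi$; condition (\ref{large}) still holds.
This time every class is a power of $p$. By property 1 there are two distinct
live classes whose ratio is at most $H_1$. Hence $p\leq H_1=(3K^8)!$.

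It remains to estimate $n_0(K)$. We have $r\leq\exp(K^{O(1)})$, so $d$ and
$\log H$ are at most $\exp_2(K^{O(1)})$, and $P\leq\exp_3(K^{O(1)})$. Therefore
$t_0\leq2^P\leq\exp_4(K^{O(1)})$. Finally $\theta$ and $\Lambda$ are at most
$L^{O(t_0)}\leq\exp_5(K^{O(1)})$. This finishes the proof of
Theorem~\ref{primes}.~\qed

\section{The number of pieces} \label{pieces}

The first half of the next theorem is the standard subdivision argument, as in
\cite{erdos} and \cite{hud}. The second half is a converse to it.

\begin{theorem} \label{count}
Let $n\geq2$.
\begin{enumerate}
\item We have $c(n)\leq(2h(n))^n$.
\item If $K\geq2$, $n\geq n_0(K)$ and $h(n)>(3K^8)!$, then $c(n)\geq K^n$.
\end{enumerate}
\end{theorem}

\proof Write $h=h(n)$. Cutting one piece into $j^n$ equal cubes raises the
number of pieces by $j^n-1$. The numbers $j^n-1$ with $2\leq j\leq h$ generate
the cyclic group of order $2^n-1$, so every residue modulo $2^n-1$ is a sum of
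at most $2^n-2$ of them. Hence every integer which is at least $(2^n-2)(h^n-1)$
is a sum of such numbers. This proves the first statement.

For the second, put $H_1=(3K^8)!$. Since $h>H_1$, there is a prime $p$ such that
$j^n\equiv1\pmod p$ for all $1\leq j\leq H_1$. Consider a dissection into
$k\leq K^n$ cubes, with sides $s_1,\dots,s_k$. By Theorem~\ref{primes} each
$s_i$ is a product of integer powers of primes up to $H_1$. So $s_i$ is a
$p$-adic unit and $s_i^n\equiv1\pmod p$. Comparing volumes gives
\[1\;=\;s_1^n+\cdots+s_k^n\;\equiv\;k\pmod p.\]
Therefore $K^n-1$ and $K^n$ cannot both be numbers of pieces, and
$c(n)\geq K^n$.~\qed

\begin{cor} \label{iff}
There is an absolute constant $\gamma>0$ such that
\[\bigl(\log^{(5)}h(n)\bigr)^{\gamma}\;\leq\;c(n)^{1/n}\;\leq\;2h(n)\]
whenever $h(n)$ is sufficiently large. On any set of dimensions, $c(n)^{1/n}$ is
bounded if and only if $h(n)$ is bounded.
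\end{cor}

\proof Since $n\geq h(n)-1$, the hypotheses of part 2 of Theorem~\ref{count}
hold as soon as $h(n)\geq\exp_5(K^C)$, for a suitable absolute constant $C$.
Taking $K$ as large as this allows gives the lower bound. The remaining
assertions follow from it and from part 1.~\qed \m

\begin{example}
Let $n+1$ be prime. Then $h(n)=n+1$, so
$c(n)\geq(\log^{(5)}n)^{\gamma n}$ when $n$ is large. In particular there is no
constant $C$ with $c(n)\leq C^n$ for all $n$.
\end{example} \m

\begin{example}
Given $K\geq2$, choose a prime $p>(3K^8)!$. If $p-1$ divides $n$ then
$h(n)\geq p$, so $c(n)\geq K^n$ for all large multiples $n$ of $p-1$. Thus every
exponential upper bound fails on a set of dimensions of positive density.
\end{example} \m

\begin{example}
The prime $p$ occurs in the dissection into $p^n$ equal cubes, so the bound
$(3K^8)!$ in Theorem~\ref{primes} cannot be lowered below the largest prime not
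exceeding $K$. If the theorem held for all $n\geq K$ with the bound
$K^{1+o(1)}$, the proof of Theorem~\ref{count} would give
$c(n)\geq n^{(1-o(1))n}$ for $n+1$ prime, which is the conjecture of Erd\H os on
a logarithmic scale. Such a bound would have to be a feature of high dimensions:
in the plane, Kenyon's construction \cite{kenyon} makes a prime $p$ occur in a
dissection into $O(\log p)$ squares.
\end{example}

\end{document}
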